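\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools, mathrsfs, enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Id}{Id}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof of #1}.\ }

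\begin{document}

\title[Fick's law without decay of correlations]{Fick's law for the Kawasaki dynamics without decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 60K35, Secondary: 82C22, 82C26.}
\keywords{Kawasaki dynamics, hydrodynamic limit, non-gradient system, strong interaction, phase transition, local Cram\'er theorem}

\begin{abstract}
We study the Kawasaki dynamics of a lattice gas in any dimension and at any positive temperature. The interaction is bounded and has finite range, and it may be disordered. The jump rates are local, elliptic and reversible. We show that every diffusive scaling limit obeys Fick's law: the current is minus a measurable, symmetric conductivity matrix times the gradient of the chemical potential. At density~$\rho$ this matrix is bounded above and below by multiples of~$\rho(1-\rho)$. We assume no decay of correlations, no uniqueness of the Gibbs measure, no spectral gap estimate and no gradient condition. An example shows that in this generality the initial density profile does not determine the limit. The main tool is a local entropy inequality, which is obtained by restricting the system to a random set with a blurred boundary.
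\end{abstract}

\maketitle

\section{Introduction}

This article is about transport in systems that may undergo a phase transition. Fick's law says that matter flows down the gradient of the chemical potential, at a rate proportional to this gradient. The law is applied to gases, to ordered alloys, to fluids in porous media and to coexisting phases, whatever their equilibrium states look like. Its rigorous derivations, in contrast, depend heavily on properties of these states.\\

The standard microscopic model is a lattice gas with Kawasaki dynamics. Each site of a discrete torus of side~$N$ holds at most one particle. Particles jump to neighboring empty sites, with rates that are reversible for the Gibbs measure of a Hamiltonian~$H$. The number of particles is conserved, so the ergodic equilibria are the canonical ensembles. One rescales space by~$N$ and time by~$N^2$ and asks how the particle density evolves as~$N\to\infty$.\\

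Our starting point is the work of Kwon and Menz~\cite{KM18}. For a one-dimensional system of strongly interacting real-valued spins they prove a $C^2$ local Cram\'er theorem and the strict convexity of the coarse-grained Hamiltonian. One of their aims was a conjecture of H.T.~Yau, according to which the hydrodynamic limit survives strong finite-range interactions in one dimension. This aim was reached in~\cite{KM20,KMN20} by the two-scale approach of~\cite{GOVW09}. These works rest on decay of correlations, which can fail in higher dimensions. The question behind them is therefore the following. \emph{What remains of hydrodynamics when nothing is known about the equilibrium states?}\\

There is a satisfactory answer for gradient systems, in which the microscopic current is the discrete gradient of a local function. Building on Guo, Papanicolaou and Varadhan~\cite{GPV88}, Rezakhanlou~\cite{Re90} proved the hydrodynamic limit of Ginzburg--Landau models with finite-range interaction, allowing phase transitions. However, the gradient condition is an algebraic identity that generic rates do not satisfy.\\

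For non-gradient systems much less is known. Varadhan's method~\cite{Va93} needs a spectral gap of order~$\ell^{-2}$ in boxes of side~$\ell$. It was applied to lattice gases with Bernoulli equilibria by Funaki, Uchiyama and Yau~\cite{FUY96}; see~\cite{FGW24} for a quantitative theory. Product measures with a random field are treated in~\cite{FM03,Qu06}. For interacting gases the reference result is that of Varadhan and Yau~\cite{VY97}, who assume a strong mixing condition. Spohn and Yau~\cite{SY95} proved a positive lower bound on the Green--Kubo conductivity that persists near a critical point. That is a statement about an equilibrium quantity. It does not describe the evolution of a macroscopic profile.\\

Our main result, Theorem~\ref{t_fick}, assumes nothing about the equilibrium except that the free energy~$f$ exists. It states that for arbitrary initial data every limit point~$(\rho,j)$ of the empirical density and current satisfies
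\begin{align}\label{e_intro}
\partial_t\rho+\nabla\cdot j=0,\qquad j=-\mathbf{c}\,\nabla f'(\rho),\qquad \frac1C\,\rho(1-\rho)\le \mathbf{c}\le C\rho(1-\rho),
\end{align}
where~$\mathbf{c}$ is a measurable field of symmetric matrices. The theorem covers critical points, phase coexistence, antiferromagnetic and other ordered phases, random fields and spin glasses. As far as we know, it is the first derivation of Fick's law for non-gradient lattice gases with general interaction. Among its consequences are a maximum principle for the chemical potential, relaxation on the diffusive time scale, and the fact that profiles inside a coexistence interval do not move. If~$f$ is uniformly strictly convex, then the density is H\"older continuous and satisfies Gaussian upper and lower bounds.\\

Theorem~\ref{t_fick} does not identify~$\mathbf{c}$, and it gives convergence only along subsequences. In this respect it is weaker than the result of~\cite{VY97} under strong mixing. A closed equation for the density cannot be expected in our generality. We allow the sites to carry a non-conserved internal spin. In Theorem~\ref{t_example} we give a translation invariant nearest-neighbor model of this kind, with an analytic and uniformly convex free energy, in which the same initial profile leads to different limits.\\

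The structure of the proof is borrowed from the $H$-convergence of elliptic operators~\cite{MT97}. The relation between~$j$ and~$\nabla f'(\rho)$ in~\eqref{e_intro} amounts to the pointwise inequality
\begin{align}
\frac{|j|^2}{\rho(1-\rho)}+\rho(1-\rho)|\nabla f'(\rho)|^2\lesssim -j\cdot\nabla f'(\rho).
\end{align}
We compare both sides with the microscopic entropy production. For the left side we adapt the one-block and two-block estimates of~\cite{GPV88,KL99}. The static input is a weak local Cram\'er theorem that needs no decay of correlations. As in~\cite{KM18}, we create independence by conditioning on the complement of a sublattice. We also need that the entropy converges to the macroscopic free energy; compare~\cite{Ko01}.\\

The difficulty lies in the right side. The balance of the total entropy only controls its integral over the torus. To localize, it is natural to follow the entropy of the marginal on a region, as in~\cite{HS77,Fr90}. The flux of entropy through the boundary of the region is as large as the production inside, so it must be identified and not merely bounded. This flux involves conditional probabilities of boundary spins given the \emph{whole} region. Without mixing, such conditional probabilities need not be close to any local function.\\

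We get around this by blurring the boundary. Each site near the boundary decides independently whether it belongs to the region. The error made in identifying the flux is then controlled by the derivative of a relative entropy with respect to the position of the boundary. After averaging over this position, the errors add up to at most the total relative entropy, which is small. This use of the chain rule on randomly revealed sites is inspired by the pinning lemma of information theory~\cite{Mo08}. Averaging over the position of a sharp boundary is used for Poisson and Bernoulli measures in the Caccioppoli inequalities of~\cite{GGM22,FGW24}.\\

Several questions are left open.
\begin{itemize}
\item Under which weak condition on the Gibbs states is~$\mathbf{c}$ the Green--Kubo matrix?
\item Does the phenomenon of Theorem~\ref{t_example} occur for a translation invariant gas without internal spins?
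\item Does Theorem~\ref{t_fick} extend to several conserved quantities, or to the unbounded spins of~\cite{KM18} with a configuration-dependent mobility?
\end{itemize}

Section~\ref{s_setting} contains the model and the statements. Section~\ref{s_proofs} proves them, assuming the local entropy inequality of Proposition~\ref{p_main}. That proposition is proved in Section~\ref{s_main}.

\section*{Conventions and Notation}

\begin{itemize}
\item The constants~$0<c,C<\infty$ depend only on the parameters~$d,R,K$ of Section~\ref{s_setting} and may change at each occurrence. Further dependencies are displayed, as in~$C(\ell)$.
\item We write~$a\lesssim b$ for~$a\le Cb$, and~$a\sim b$ if also~$b\lesssim a$.
\item $\T_N=(\mathbb{Z}/N\mathbb{Z})^d$ carries the graph distance~$|x-y|$, and~$\T^d=(\R/\mathbb{Z})^d$. Space integrals are over~$\T^d$ and time integrals are over~$[0,\infty)$, unless indicated otherwise.
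\item $\nu_\Lambda$ is the marginal of a measure~$\nu$ on the spins in~$\Lambda$, and~$\Ent(\nu|\mu)$ is the relative entropy.
\item We use the conventions~$0/0=0$ and~$0\cdot\infty=0$.
\end{itemize}

\section{Setting and main results}\label{s_setting}

Fix integers~$d,R\ge1$, a number~$K\geq 1$ and a nonempty set~$I$ with at most~$K$ elements. The spin at~$x\in\T_N$ is~$\omega_x=(\eta_x,\sigma_x)\in\{0,1\}\times I$. Here~$\eta_x$ is the occupation variable and~$\sigma_x$ is an internal spin. The usual lattice gas is the case~$|I|=1$. The Hamiltonian is
\begin{align}
H(\omega)=\sum_{x\in\T_N}h_x(\omega),
\end{align}
where~$|h_x|\le K$ and~$h_x$ depends only on the spins in the ball of radius~$R$ around~$x$. The inverse temperature is absorbed in~$H$. For~$\Lambda\subset\T_N$, let~$H_\Lambda$ be the sum of those~$h_x$ whose ball lies in~$\Lambda$.

There are two kinds of \emph{moves}~$\omega\mapsto\omega^b$. The exchange~$b=(x,i)$ swaps~$\eta_x$ and~$\eta_{x+e_i}$. An internal move at~$x$ applies a transposition of~$I$ to~$\sigma_x$. In both cases~$V_b$ is the set of sites involved and~$Q_b$ is the ball of radius~$2R+1$ around~$x$. The rate~$c_b$ depends only on the spins in~$Q_b$ and satisfies
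\begin{align}\label{e_rates}
K^{-1}\le c_b\le K,\qquad c_b(\omega)e^{-H(\omega)}=c_b(\omega^b)e^{-H(\omega^b)}.
\end{align}
The Metropolis and heat-bath rates are examples, after increasing~$K$. Both~$h_x$ and~$c_b$ may depend on the position and on~$N$. The \emph{Kawasaki dynamics}~$\omega(t)$ is the Markov chain with generator
\begin{align}
N^2\sum_b c_b\nabla_b,\qquad \nabla_bF(\omega)=F(\omega^b)-F(\omega).
\end{align}

Let us turn to the thermodynamics. A \emph{block} is a set~$B_x=x+\{0,\dots,\ell-1\}^d$ with~$\ell\ge2$; we always take~$N$ large compared with~$\ell$. The density and the grand canonical free energy of a block~$B$ are
\begin{align}
m_B=\frac1{|B|}\sum_{y\in B}\eta_y,\qquad p_B(\lambda)=\frac1{|B|}\ln\sum_{\omega_B}\exp\big(\lambda|B|m_B-H_B\big).
\end{align}
The following assumption is in force throughout.

\begin{assumption}\label{a_pressure}
There is a function~$p:\R\to\R$ such that for every~$\lambda\in\R$
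\begin{align}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\frac1{N^d}\sum_{x\in\T_N}|p_{B_x}(\lambda)-p(\lambda)|=0.
\end{align}
\end{assumption}

This is the existence of the thermodynamic limit. It holds for every translation invariant or periodic interaction. It also holds for almost every realization of a stationary ergodic family~$(h_x)_{x\in\mathbb{Z}^d}$, restricted to~$x\in\{0,\dots,N-1\}^d$. Indeed, $p_B(\lambda)$ differs by~$O(1/n+n/\ell)$ from its average over the sub-blocks of side~$n$, and the ergodic theorem applies to that average.

The canonical free energy is the Legendre transform~$f(m)=\sup_\lambda(\lambda m-p(\lambda))$. It may have affine pieces, which correspond to phase coexistence. We set
\begin{align}
\theta(m)=\frac{e^{f'(m)}}{1+e^{f'(m)}},\qquad \chi(m)=\theta(m)(1-\theta(m)).
\end{align}
Thus~$\theta(m)$ is the density of a non-interacting gas with the same chemical potential.

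\begin{lemma}\label{l_thermo}
The function~$f$ is convex and continuous on~$[0,1]$. It is~$C^1$ on~$(0,1)$, with~$|f'(m)-\ln\frac m{1-m}|\le C$. With~$\theta(0)=0$ and~$\theta(1)=1$, the function~$\theta$ is nondecreasing and $C$-Lipschitz, and~$\chi(m)\sim m(1-m)$.
\end{lemma}

Let~$\mathcal N_{x,i}(t)$ be the net number of particles that jump from~$x$ to~$x+e_i$ up to time~$t$. The empirical density and current are
\begin{align}
\rho^N_t(u)=\eta_{\lfloor Nu\rfloor}(t),\qquad W^N(G)=\frac1{N^{d+1}}\sum_{x,i}\int G_i(t,x/N)\,d\mathcal N_{x,i}(t).
\end{align}
Here~$G$ is a \emph{test field}, that is, a finite sum of terms~$\one_{[t_1,t_2]}(t)\,\tilde G(t,u)$ with~$\tilde G$ continuous and $\R^d$-valued. Consider a random pair~$(\rho,j)$, where~$(\rho_t)_{t\ge0}$ is a weakly continuous family of functions~$\T^d\to[0,1]$ and~$j\in L^2([0,\infty)\times\T^d;\R^d)$. We call it a \emph{limit point} if, along a subsequence, any finite collection of the variables~$\int\rho^N_tg$ and~$W^N(G)$ converges jointly in law to the corresponding~$\int\rho_tg$ and~$\iint G\cdot j$. Here~$t\ge0$ and~$g\in C(\T^d)$.

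\begin{theorem}[Fick's law]\label{t_fick}
Let the initial distributions be arbitrary. Then every subsequence has a limit point. Every limit point almost surely satisfies~$\nabla\theta(\rho)\in L^2([0,\infty)\times\T^d)$ and
\begin{align}\label{e_fick}
\partial_t\rho+\nabla\cdot j=0,\qquad j=-A\,\nabla\theta(\rho).
\end{align}
Here~$A=A(t,u)$ is a random measurable field of symmetric matrices with
\begin{align}
C^{-1}\Id\le A\le C\Id,
\end{align}
and~$C$ depends only on~$d$, $R$ and~$K$.
\end{theorem}

Since~$\nabla\theta(\rho)=\chi(\rho)\nabla f'(\rho)$, this is~\eqref{e_intro} with~$\mathbf c=\chi(\rho)A$. The form~\eqref{e_fick} also makes sense where~$\rho\in\{0,1\}$. The next two statements do not refer to~$A$.

\begin{corollary}\label{c_max}
Every limit point almost surely has the following properties.
\begin{enumerate}[(i)]
\item If~$\theta_-\le\theta(\rho_0)\le\theta_+$ for two constants~$\theta_\pm$, then~$\theta_-\le\theta(\rho_t)\le\theta_+$ for all~$t$.
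\item If~$\rho_0$ takes values in an interval on which~$f$ is affine, then~$j=0$ and~$\rho_t=\rho_0$ for all~$t$.
\item With~$\bar m=\int\rho_0$, we have~$\int|\theta(\rho_t)-\theta(\bar m)|^2\le C/t$ for all~$t>0$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{c_gauss}
Assume that~$f''(m)\ge\kappa/(m(1-m))$ for some~$\kappa>0$ and almost every~$m$. Then almost surely every limit point is locally H\"older continuous on~$(0,\infty)\times\T^d$, and with~$C'=C(\kappa)$
\begin{align}
\frac1{C'}\,e^{t\Delta/C'}\rho_0\le\rho_t\le C'e^{C't\Delta}\rho_0 .
\end{align}
\end{corollary}

Our second theorem shows that the hydrodynamic limit in its usual form is false in the present generality.

\begin{theorem}\label{t_example}
There is a translation invariant nearest-neighbor model with~$d=2$, $|I|=2$ and~$\theta(m)=m$, together with two sequences of initial distributions, such that the following holds. The occupation variables have the same initial law in both sequences, and~$\rho_0$ is deterministic and smooth. Nevertheless, at a fixed time~$t>0$, the law of~$\rho_t$ under any limit point of the first sequence differs from its law under any limit point of the second.
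\end{theorem}

\section{Proof of the main results}\label{s_proofs}

\subsection{Equivalence of ensembles}

Let~$\omega^x$ be the configuration with~$\eta_x$ flipped. A flip changes~$H$, and every~$H_\Lambda$, by at most a constant~$C_1$. Call a set of sites \emph{separated} if their mutual distances exceed~$2R$. No term~$h_x$ involves two sites of a separated set. Hence any Gibbs measure with chemical potential~$\lambda$ has the following property.
\begin{itemize}
\item[($*$)] Given all other variables, the occupation variables on a separated set are independent, with log-odds in~$[\lambda-C_1,\lambda+C_1]$.
\end{itemize}

\pf{Lemma~\ref{l_thermo}} Let~$p_0(\lambda)=\ln(1+e^\lambda)$. The derivatives~$p_B'$ and~$p_B''$ are the mean of~$m_B$ and~$|B|$ times its variance. A block contains a separated set of size~$\gtrsim|B|$, and a variance dominates the mean of a conditional variance. So~($*$) gives
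\begin{align}\label{e_pB}
p_0'(\lambda-C_1)\le p_B'(\lambda)\le p_0'(\lambda+C_1),\qquad p_B''\ge c\,p_0''.
\end{align}
By Assumption~\ref{a_pressure}, the one-sided derivatives of~$p$ satisfy the first bound, and~$p-cp_0$ is convex. In particular~$p-p_0$ is bounded, so~$f$ is finite on~$[0,1]$. Being convex and lower semicontinuous, it is continuous there. Since~$p$ is strictly convex, $f$ is~$C^1$ on~$(0,1)$, and~$\lambda=f'(m)$ if and only if~$m\in\partial p(\lambda)$. This yields the bounds on~$f'$ and~$\chi$. Finally~$\theta=p_0'\circ f'$, so the convexity of~$p-cp_0$ gives~$m'-m\ge c(\theta(m')-\theta(m))$ for~$m<m'$. \qed

\medskip

The coarse-grained Hamiltonian of a block is
\begin{align}
\bar H_B(m)=-\frac1{|B|}\ln\sum_{\omega_B:\,m_B=m}e^{-H_B},\qquad m\in\{0,|B|^{-1},\dots,1\}.
\end{align}
Let~$\mu\propto e^{-H}$ be the Gibbs measure on~$\T_N$. The canonical ensemble~$\mu^\omega_{B,m}$ is~$\mu$ conditioned on~$m_B=m$ and on agreeing with~$\omega$ outside~$B$. We measure the chemical potential of a block by the observable
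\begin{align}
\vartheta_B=\frac{a_B}{a_B+1-m_B},\qquad a_B=\frac1{|B|}\sum_{y\in B}a_y,\qquad a_y=\eta_y\,e^{H(\omega)-H(\omega^y)}.
\end{align}
Note that~$a_B+1-m_B\sim1$, that~$\vartheta_B\sim m_B$ and that~$1-\vartheta_B\sim1-m_B$. We abbreviate~$m_x=m_{B_x}$ and~$\vartheta_x=\vartheta_{B_x}$.

\begin{lemma}[Local Cram\'er theorem]\label{l_cramer}
Let~$r(B)=\max|\bar H_B-f|+\sup|p_B-p|+\ell^{-1/2}$ and~$r_{N,\ell}=N^{-d}\sum_xr(B_x)$. Then~$\lim_\ell\limsup_Nr_{N,\ell}=0$. Moreover, for all~$\omega$ and~$m$,
\begin{align}\label{e_C1}
\E_{\mu^\omega_{B,m}}\big[(\vartheta_B-\theta(m))^2\big]\lesssim r(B).
\end{align}
\end{lemma}

\pf{Lemma~\ref{l_cramer}} By~\eqref{e_pB}, the derivative of~$p_B-p$ is at most~$Ce^{-|\lambda|}$ in absolute value. So~$r'(B)=\sup|p_B-p|$ is controlled, up to an arbitrarily small error, by finitely many values of~$\lambda$. Its average over the blocks therefore tends to zero.

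Keeping only one value of~$m_B$ in the sum defining~$p_B$ gives~$\bar H_B\ge f-r'(B)$. For the converse, cut~$B$ into boxes with sides at most~$\sqrt\ell$ by~$O(\sqrt\ell)$ hyperplanes, and delete the terms of~$H_B$ that involve more than one box. This changes~$H_B$ by~$O(\ell^{-1/2}|B|)$. Given~$0<m<1$, choose~$\lambda$ such that~$m_B$ has mean~$m$ under the decoupled Gibbs measure. Its variance is at most~$\ell^{-1/2}$. Thus some value~$m'$ with~$|m'-m|\le2\ell^{-1/4}$ has probability at least~$1/(2|B|+2)$. It follows that
\begin{align}
\bar H_B(m')\le\lambda m'-p_B(\lambda)+C\ell^{-1/2}\le f(m')+r'(B)+C\ell^{-1/2}.
\end{align}
Adding one particle changes~$|B|\bar H_B$ by at most~$C_1+\ln|B|$, and~$f$ is uniformly continuous. So we can pass from~$m'$ to~$m$, and also to~$m\in\{0,1\}$, with an error that vanishes as~$\ell\to\infty$. This proves the first claim.

The estimate~\eqref{e_C1} is trivial for~$m\in\{0,1\}$. Otherwise let~$\mu'$ be the Gibbs measure in~$B$ with boundary condition~$\omega$ and chemical potential~$\lambda=f'(m)$. Put~$w_y=(1-\theta(m))a_y-\theta(m)(1-\eta_y)$ and let~$w_B$ be its average over~$B$. Then~$|\vartheta_B-\theta(m)|\lesssim|w_B|$. Given all variables but~$\eta_y$, the mean of~$a_y$ is~$e^\lambda$ times the mean of~$1-\eta_y$. So~$w_y$ is conditionally centered. It is bounded and depends only on the spins within distance~$2R$ of~$y$. Split~$B$ into~$(2R+1)^d$ separated sets and apply~($*$) and Hoeffding's inequality to each. We get
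\begin{align}
\mu'(|w_B|>v)\le Ce^{-cv^2|B|}.
\end{align}
On the other hand, $m$ maximizes~$m'\mapsto\lambda m'-f(m')$, so~$\mu'(m_B=m)\ge e^{-Cr(B)|B|}$. Dividing the two bounds and integrating over~$v$ gives~\eqref{e_C1}. \qed

\subsection{Local equilibrium}

For a probability measure~$\nu$ on configurations and a set~$\Lambda\supset Q_b$, let
\begin{align}
D_b(\nu;\Lambda)=\sum_{\omega_\Lambda}\big(\nabla_b\sqrt{c_b\nu_\Lambda}\big)^2=\sum_{\omega_\Lambda}c_b\,e^{-H_\Lambda}\big(\nabla_b\sqrt{\nu_\Lambda e^{H_\Lambda}}\big)^2 .
\end{align}
The two expressions agree by~\eqref{e_rates}. The first is a squared Hellinger distance, so it increases with~$\Lambda$. The rescaled Dirichlet form and free energy of~$\nu$ in~$\Lambda$ are
\begin{align}
\cD(\nu;\Lambda)=N^{2-d}\sum_{b:\,Q_b\subset\Lambda}D_b(\nu;\Lambda),\qquad\cF(\nu;\Lambda)=N^{-d}\,\E_\nu[\ln\nu_\Lambda+H_\Lambda].
\end{align}
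We omit~$\Lambda$ when~$\Lambda=\T_N$. The inequality~$\ln v\le2(\sqrt v-1)$ gives
\begin{align}\label{e_hellinger}
\E_\nu\big[c_b\nabla_b\ln(c_b\nu_\Lambda)\big]\le-D_b(\nu;\Lambda).
\end{align}
Since~$|\cF|\le C$, every solution~$(\nu_t)_{t\geq s}$ of the forward equation satisfies
\begin{align}\label{e_production}
\frac d{dt}\cF(\nu_t)\le-\cD(\nu_t),\qquad\int_s^\infty\cD(\nu_t)\,dt\le C.
\end{align}
For~$b=(x,i)$ let~$n_b=\eta_x-\eta_{x+e_i}$, and let~$J_b=c_bn_b$ be the instantaneous current. Since~$\E_\nu J_b=-\frac12\sum n_b\nabla_b(c_b\nu_\Lambda)$, the Cauchy--Schwarz inequality gives
\begin{align}\label{e_current}
|\E_\nu J_b|^2\le K\,D_b(\nu;\Lambda)\,\E_\nu n_b^2,\qquad\text{and hence}\qquad\frac1{N^d}\sum_{x,i}|\E_\nu J_{x,i}|\lesssim\frac{1+\cD(\nu)}N .
\end{align}

The next lemma contains the one-block estimate. It also computes the free energy of every marginal.

\begin{lemma}\label{l_oneblock}
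Let~$\partial_\ell\Lambda$ be the set of sites of~$\Lambda$ within distance~$d\ell$ of~$\Lambda^c$. For all~$\nu$ and~$\Lambda$,
\begin{align}
\frac1{N^d}\sum_x\E_\nu(\vartheta_x-\theta(m_x))^2&\lesssim r_{N,\ell}+C(\ell)\frac{1+\cD(\nu)}N,\label{e_oneblock}\\
\Big|\cF(\nu;\Lambda)-\frac1{N^d}\sum_{x\in\Lambda}\E_\nu f(m_x)\Big|&\lesssim r_{N,\ell}+C(\ell)\frac{1+\cD(\nu)}N+\frac{|\partial_\ell\Lambda|}{N^d}.\label{e_entropy}
\end{align}
\end{lemma}

\pf{Lemma~\ref{l_oneblock}} The moves inside a block~$B$ connect all its configurations with a given~$m_B$, and these have probability at least~$1/C(\ell)$ under~$\mu^\omega_{B,m}$. So this measure satisfies a logarithmic Sobolev inequality with some constant~$C(\ell)$. Its size plays no role. We obtain
\begin{align}\label{e_lsi}
\E_\nu\Ent\big(\nu(\,\cdot\,|\,\omega_{B^c},m_B)\,\big|\,\mu^\omega_{B,m_B}\big)\le C(\ell)\sum_{b:\,V_b\subset B}D_b(\nu)=:D_B .
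\end{align}
The average of~$D_{B_x}$ over~$x$ is at most~$C(\ell)N^{-2}\cD(\nu)$. Pinsker's inequality and~\eqref{e_C1} now give~\eqref{e_oneblock}.

Let~$S$ denote the Shannon entropy under~$\nu$, and put~$S_B=\E_\nu[H_B-|B|\bar H_B(m_B)]$. By~\eqref{e_lsi} and by the nonnegativity of relative entropy,
\begin{align}
S(\omega_B|\omega_{B^c})&\ge S(\omega_B|\omega_{B^c},m_B)\ge S_B-C\ell^{d-1}-D_B,\\
S(\omega_B)&=S(m_B)+S(\omega_B|m_B)\le\ln(|B|+1)+S_B.
\end{align}
Take a grid of~$\lfloor N/\ell\rfloor^d$ disjoint blocks and keep those contained in~$\Lambda$. The uncovered part~$\Gamma$ of~$\Lambda$ has at most~$|\partial_\ell\Lambda|+d\ell N^{d-1}$ sites. Summing over the kept blocks, we have
\begin{align}
\sum_BS(\omega_B|\omega_{B^c})\le S(\omega_\Lambda)\le\sum_BS(\omega_B)+C|\Gamma|,\qquad\Big|H_\Lambda-\sum_BH_B\Big|\lesssim|\Gamma|+\frac{N^d}\ell .
\end{align}
Hence~$N^d\cF(\nu;\Lambda)$ equals~$\sum_B|B|\,\E_\nu f(m_B)$ up to~$C|\Gamma|+CN^d/\ell+C\sum_B(|B|r(B)+D_B)$. Now average over all translates of the grid. Each block~$B_x$ belongs to a fraction~$\ell^{-d}(1-O(\ell/N))$ of them. This gives~\eqref{e_entropy}. \qed

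\medskip

To compare distant blocks we need a moving particle lemma; compare~\cite{SY95}. For product measures with bounded fields it is due to Quastel and Yau, see~\cite{Qu03}. We reduce to that case and include a short proof of it. Let~$\omega^{xy}$ be the configuration with~$\eta_x$ and~$\eta_y$ exchanged. For given~$\nu$ and~$\Lambda$ put
\begin{align}
F=\sqrt{\nu_\Lambda e^{H_\Lambda}},\qquad\cE_{xy}=\sum_{\omega_\Lambda}e^{-H_\Lambda}\big(F(\omega^{xy})-F(\omega)\big)^2 .
\end{align}

\begin{lemma}\label{l_moving}
Let~$|x-y|>2R$. Let~$\gamma$ be a shortest path from~$x$ to~$y$ with~$Q_b\subset\Lambda$ for all its edges~$b$. Then~$\cE_{xy}\lesssim|x-y|\sum_{b\in\gamma}D_b(\nu;\Lambda)$.
\end{lemma}

\pf{Lemma~\ref{l_moving}} Choose sites~$x=x_0,\dots,x_n=y$ along~$\gamma$ with consecutive distances in~$[2R+1,4R+1]$. They form a separated set. The exchange of~$x_k$ and~$x_{k+1}$ is a product of boundedly many exchanges along the piece of~$\gamma$ between them, and each of these changes~$H_\Lambda$ by a bounded amount. Hence~$\sum_k\cE_{x_kx_{k+1}}\lesssim\sum_{b\in\gamma}D_b(\nu;\Lambda)$, and it suffices to prove
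\begin{align}\label{e_moving}
\cE_{x_0x_n}\lesssim n\sum_k\cE_{x_kx_{k+1}}.
\end{align}

Fix all variables except~$\eta_{x_0},\dots,\eta_{x_n}$. By~($*$), the weight~$e^{-H_\Lambda}$ becomes a multiple of a product measure with log-odds~$\alpha_k\in[-C_1,C_1]$. Let~$\|\cdot\|$ be its $L^2$ norm. Let~$\Delta_{ik}$ be the value of~$F$ at~$(\eta_{x_i},\eta_{x_k})=(1,0)$ minus its value at~$(0,1)$. This is a function of the remaining variables, and~$\|\Delta_{ik}\|\sim\|F(\omega^{x_ix_k})-F\|$. For~$i<k<l$ and both values~$v\in\{0,1\}$ one checks directly that
\begin{align}
\Delta_{il}\big|_{\eta_{x_k}=v}=\Delta_{ik}\big|_{\eta_{x_l}=v}+\Delta_{kl}\big|_{\eta_{x_i}=v}.
\end{align}
The logarithm of the probability of~$v$ is a $1$-Lipschitz function of the log-odds. Therefore
\begin{align}\label{e_triangle}
\|\Delta_{il}\|\le e^{|\alpha_k-\alpha_l|/2}\|\Delta_{ik}\|+e^{|\alpha_k-\alpha_i|/2}\|\Delta_{kl}\|.
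\end{align}
Start from the interval~$[0,n]$ and apply~\eqref{e_triangle} repeatedly, always splitting at an interior index with the largest~$\alpha_k$. Consider the nested intervals that lead to a given~$[k,k+1]$. The coefficient of~$\|\Delta_{k,k+1}\|$ is~$e^{(v_1+v_2)/2}$, where~$v_1$ and~$v_2$ are the total variations of~$\alpha$ along the successive left and right endpoints. The values of~$\alpha$ at successive splitting points are nonincreasing. So each of the two sequences is monotone after its first term, and~$v_1,v_2\le4C_1$. We conclude that~$\|\Delta_{0n}\|\le e^{4C_1}\sum_k\|\Delta_{k,k+1}\|$. Squaring and summing over the fixed variables gives~\eqref{e_moving}. \qed

\medskip

We deduce a two-block estimate that keeps track of the mobility. For~$0<\delta\le1$ let
\begin{align}
\Psi_\delta(v,v')=\frac{(v-v')^2}{\delta+v(1-v')+v'(1-v)},\qquad v,v'\in[0,1].
\end{align}

\begin{lemma}\label{l_twoblock}
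Let~$z\in\T_N$ with~$|z|>d\ell+2R$. Assume that~$\Lambda$ contains all sites within distance~$3|z|$ of~$\Lambda'$. Then
\begin{align}
\frac1{N^d}\sum_{x\in\Lambda'}\E_\nu\Psi_\delta(\vartheta_x,\vartheta_{x+z})\lesssim\frac{|z|^2}{N^2}\,\cD(\nu;\Lambda)+C(\delta)\ell^{-d}.
\end{align}
\end{lemma}

\pf{Lemma~\ref{l_twoblock}} Fix~$x\in\Lambda'$ and write~$B=B_x$, $B'=B_{x+z}$, $\vartheta=\vartheta_B$ and~$\vartheta'=\vartheta_{B'}$. Let~$\langle\cdot\rangle$ denote the average over~$y\in B$ and~$y'\in B'$. Put
\begin{align}
\psi=\frac{\vartheta-\vartheta'}{\delta+\vartheta(1-\vartheta')+\vartheta'(1-\vartheta)},\qquad w_{yy'}=a_y(1-\eta_{y'})-a_{y'}(1-\eta_y).
\end{align}
Then~$\langle w_{yy'}\rangle=(a_B+1-m_B)(a_{B'}+1-m_{B'})(\vartheta-\vartheta')$. Also~$\langle\one_{\eta_y\ne\eta_{y'}}\rangle\sim\vartheta(1-\vartheta')+\vartheta'(1-\vartheta)$. Consequently
\begin{align}\label{e_sandwich}
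\psi^2\langle\one_{\eta_y\ne\eta_{y'}}\rangle\lesssim\Psi_\delta(\vartheta,\vartheta')\lesssim\psi\,\langle w_{yy'}\rangle .
\end{align}
Let a tilde denote evaluation at~$\omega^{yy'}$. A change of variables in the second term of~$w_{yy'}$ gives
\begin{align}
\E_\nu[\psi\,w_{yy'}]=\sum_{\omega_\Lambda:\,\eta_y=1,\,\eta_{y'}=0}e^{-H_\Lambda(\omega^y)}\big(\psi F^2-\tilde\psi\tilde F^2\big).
\end{align}
We write~$\psi F^2-\tilde\psi\tilde F^2=(F-\tilde F)(\psi F+\tilde\psi\tilde F)+(\psi-\tilde\psi)F\tilde F$ and note that~$|\psi-\tilde\psi|\le C(\delta)\ell^{-d}$. By the Cauchy--Schwarz inequality,
\begin{align}
\E_\nu[\psi\,w_{yy'}]\lesssim\cE_{yy'}^{1/2}\,\E_\nu\big[\psi^2\one_{\eta_y\ne\eta_{y'}}\big]^{1/2}+C(\delta)\ell^{-d}.
\end{align}
Average over~$y,y'$ and use~\eqref{e_sandwich} and Young's inequality. This yields
\begin{align}
\E_\nu\Psi_\delta(\vartheta,\vartheta')\lesssim\langle\cE_{yy'}\rangle+C(\delta)\ell^{-d}.
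\end{align}
Since~$2R<|y-y'|\le2|z|$, Lemma~\ref{l_moving} applies. Choose the paths in a translation covariant way. For fixed~$y-x$ and~$y'-x$, each edge is then used by at most~$2|z|$ values of~$x$. Summing over~$x$ finishes the proof. \qed

\subsection{Limit points}

For a test field~$G$ let
\begin{align}
\cQ^N(G)=\frac K{N^d}\sum_{x,i}\int G_i(t,x/N)^2\,n_{x,i}(t)^2\,dt .
\end{align}

\begin{lemma}\label{l_compact}
Every subsequence has a further subsequence that can be realized on one probability space, together with a pair~$(\rho,j)$, such that
\begin{align}
\int\rho^N_tg\to\int\rho_tg\qquad\text{and}\qquad W^N(G)\to\iint G\cdot j\qquad\text{in }L^1
\end{align}
for all~$t\geq0$, all~$g\in C(\T^d)$ and all test fields~$G$. Almost surely, $\iint|j|^2/\chi(\rho)\le C$ and
\begin{align}\label{e_continuity}
\int(\rho_t-\rho_s)g=\int_s^t\!\!\int j\cdot\nabla g\qquad\text{for all }0\le s<t\text{ and }g\in H^1(\T^d).
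\end{align}
Moreover,
\begin{align}\label{e_Q}
\Big(\cQ^N(G)-C\iint\chi(\rho)|G|^2\Big)_+\to0\qquad\text{in }L^1.
\end{align}
\end{lemma}

\pf{Lemma~\ref{l_compact}} Let~$\|G\|_\infty\le N$. Put~$v_b=G_i(t,x/N)\,n_b/N$ for~$b=(x,i)$, and~$v_b=0$ for internal moves. By the Feynman--Kac formula, the expectation of~$\exp(N^d[W^N(G)-\cQ^N(G)])$ is governed by the time-dependent operator
\begin{align}
F\mapsto N^2\sum_b\big[c_b\big(e^{v_b}F(\omega^b)-F\big)-Kv_b^2F\big].
\end{align}
We have~$v_b(\omega^b)=-v_b(\omega)$. So by reversibility, $e^{v_b}$ may be replaced by~$\cosh v_b\le1+v_b^2$ in the quadratic form of this operator on~$L^2(\mu)$. Since~$2F(\omega)F(\omega^b)\le F(\omega)^2+F(\omega^b)^2$, the form is nonpositive. Hence the expectation is at most~$1$ if the process starts from~$\mu$. Every configuration has $\mu$-probability at least~$e^{-CN^d}$, so it is at most~$e^{CN^d}$ for any initial law. In particular,
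\begin{align}\label{e_FK}
\E\big(W^N(G)-\cQ^N(G)-C\big)_+^2\le2N^{-2d}.
\end{align}
Suppose that~$G$ is supported in a time interval of length~$\tau\ge N^{-2}$. Applying~\eqref{e_FK} to~$\pm G/(\sqrt\tau\|G\|_\infty)$ gives
\begin{align}\label{e_WL2}
\E\,W^N(G)^2\lesssim\tau\|G\|_\infty^2 .
\end{align}

Let~$\mathcal G_0$ be the $\mathbb Q$-vector space spanned by the fields~$\one_{[t_1,t_2]}(t)\tilde G(u)$, where~$t_1,t_2$ are rational and~$\tilde G$ is a trigonometric polynomial with rational coefficients. The profile~$\rho_0^N$ lies in a weakly compact metrizable set. By~\eqref{e_WL2} and Skorokhod's theorem, we may assume that~$\rho^N_0\rightharpoonup\rho_0$ and~$W^N(G)\to W(G)$ for all~$G\in\mathcal G_0$, almost surely along a subsequence. The functional~$W$ is $\mathbb Q$-linear, and~\eqref{e_FK} gives~$W(G)\le C+K\iint|G|^2$. Therefore~$W(G)=\iint G\cdot j$ with~$\|j\|_{L^2}\le C$. Every test field is a uniform limit of elements of~$\mathcal G_0$ outside finitely many arbitrarily short time intervals. So by~\eqref{e_WL2} the convergence holds in~$L^1$ for all test fields.

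For smooth~$g$, conservation of particles reads
\begin{align}
\frac1{N^d}\sum_xg(x/N)\big(\eta_x(t)-\eta_x(0)\big)=W^N\big(\one_{[0,t]}\nabla^Ng\big),
\end{align}
where the discrete gradient~$\nabla^Ng$ converges uniformly to~$\nabla g$. Thus~$\rho^N_t$ converges weakly in probability to the~$\rho_t$ defined by~\eqref{e_continuity}. It follows that~$\rho_t$ takes values in~$[0,1]$ and is weakly continuous.

Next, $n_{x,i}^2$ is bounded by~$\eta_x+\eta_{x+e_i}$ and by~$2-\eta_x-\eta_{x+e_i}$. Divide~$\T^d$ into cubes of side~$\eps$. On a cube where the density is~$m$, the average of~$n_{x,i}^2$ is therefore at most~$2\min(m,1-m)+o(1)\le C\chi(m)+o(1)$. Letting~$N\to\infty$ and then~$\eps\to0$ proves~\eqref{e_Q}. Together with~\eqref{e_FK} we obtain~$\iint G\cdot j\le C+C\iint\chi(\rho)|G|^2$ almost surely, first for all~$G\in\mathcal G_0$ and then for all~$G\in L^2$. Optimizing over~$G$ gives the bound on~$j$. \qed

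\medskip

Every limit point has the law of such a pair. From now on we work with a fixed subsequence and realization as in Lemma~\ref{l_compact}. Inside a coexistence interval the block densities need not converge strongly. The chemical potential does.

\begin{lemma}\label{l_strong}
Let~$T>0$ and~$\varphi\in C(\T^d)$. As first~$N\to\infty$ and then~$\ell\to\infty$,
\begin{align}
\E\int_0^T\Big[\int\big|\vartheta_{\lfloor Nu\rfloor}(t)-\theta(\rho_t(u))\big|\,du+\Big|\int\varphi(u)\big(f(m_{\lfloor Nu\rfloor}(t))-f(\rho_t(u))\big)\,du\Big|\Big]dt\to0 .
\end{align}
\end{lemma}

\pf{Lemma~\ref{l_strong}} By~\eqref{e_production} and~\eqref{e_oneblock} we may replace~$\vartheta_x$ by~$\theta(m_x)$, here and in Lemma~\ref{l_twoblock}. Let~$P$ be a probability measure on~$[0,1]$ with mean~$\bar m$. If~$\var_P\theta=0$, then~$P$ lives on an interval where~$\theta$ is constant and~$f$ is affine. The set of all~$P$ is weakly compact. So for every~$\delta>0$ there is a constant~$C(\delta,f)$ such that
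\begin{align}\label{e_jensen}
\int|\theta-\theta(\bar m)|\,dP+\Big|\int f\,dP-f(\bar m)\Big|\le\delta+C(\delta,f)\var_P\theta\qquad\text{for all }P.
\end{align}
Divide~$\T^d$ into cubes of side~$\eps$. In each cube apply~\eqref{e_jensen} to the distribution of~$m_{\lfloor Nu\rfloor}(t)$, with~$u$ uniform in the cube. By Lemma~\ref{l_twoblock} for~$\Psi_1$ and by~\eqref{e_production}, the variances contribute at most~$C(\delta,f)\,C\eps^2$ in the limit. The means~$\bar m$ converge in probability to the averages of~$\rho_t$ over the cubes. These averages converge to~$\rho_t$ in~$L^1(\T^d)$ as~$\eps\to0$, and the oscillation of~$\varphi$ on a cube tends to zero. We let~$\eps\to0$ and then~$\delta\to0$. \qed

\subsection{The localized entropy production}

We now introduce the random set. Let~$\varphi:\T^d\to[0,1]$ be smooth. Let~$U$ be uniform on~$[0,1]$ and let the~$\xi_x$ have density~$\frac12e^{-|\xi|}$, all independent. Define
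\begin{align}\label{e_random_set}
\Lambda=\big\{x\in\T_N:\ \xi_x>\tau_x\big\},\qquad\tau_x=N\big(U-\varphi(x/N)\big).
\end{align}
This is the level set~$\{\varphi>U\}$, blurred on the lattice scale. We write~$\bP$ and~$\bE$ for averages over~$U$ and~$\xi$. Let~$Q\ni x$ be a set of diameter at most~$n$. Integrating first over~$U$, we see that
\begin{align}\label{e_prob}
\big|\bP(Q\subset\Lambda)-\varphi(x/N)\big|+\bP(Q\text{ meets both }\Lambda\text{ and }\Lambda^c)\le\frac{C(\varphi,n)}N .
\end{align}
The localized Dirichlet form is~$\cD_\varphi(\nu)=\bE\,\cD(\nu;\Lambda)$.

Limit points may be random, so we also have to condition on the past. Let~$s\ge0$. An \emph{$s$-weight} is a random variable
\begin{align}
Y=y\Big(\int\rho_0g_1,\dots,\int\rho_0g_n,\iint G_1\cdot j,\dots,\iint G_n\cdot j\Big),
\end{align}
where~$y$ is continuous and bounded with~$\inf y>0$, and the test fields~$G_k$ are supported in~$[0,s]$. Let~$Y^N$ be the same function of~$\rho_0^N$ and~$W^N$. For~$t\geq s$, let~$\nu^N_t$ be the law of~$\omega(t)$ under the measure weighted by~$Y^N/\E Y^N$. By the Markov property, $\nu_t^N$ solves the forward equation, so~\eqref{e_production} holds. We write~$\tE$ for the expectation weighted by~$Y/\E Y$. Since~$Y^N\to Y$ boundedly in probability, the convergences in Lemmas~\ref{l_compact} and~\ref{l_strong} carry over to the weighted expectations. In macroscopic integrals we abbreviate~$\theta=\theta(\rho)$, $\chi=\chi(\rho)$ and~$\lambda=f'(\rho)\in[-\infty,\infty]$.

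\begin{lemma}\label{l_lower}
We have~$\E\iint|\nabla\theta|^2/\chi\le C$. For every $s$-weight, every~$0\le\zeta\in C^1_c((s,\infty))$ and every vector~$G\in\R^d$,
\begin{align}\label{e_lower}
c\;\tE\iint\zeta\varphi\Big(\frac{|\nabla\theta|^2}\chi+2G\cdot j-\chi|G|^2\Big)\le\liminf_{N\to\infty}\int\zeta\,\cD_\varphi(\nu^N_t)\,dt .
\end{align}
\end{lemma}

\pf{Lemma~\ref{l_lower}} We bound the gradient term and the current terms separately. Let~$O'$ and~$O$ be open subsets of~$\T^d$ with~$\overline{O'}\subset O$, and put~$O_N=\{x:x/N\in O\}$. Apply Lemma~\ref{l_twoblock} with~$z=\lfloor\eps N\rfloor e_i$ and~$\eps$ small. Let~$N\to\infty$ and then~$\ell\to\infty$. Since~$\Psi_\delta$ is Lipschitz, Lemma~\ref{l_strong} gives
\begin{align}\label{e_quotient}
\frac1{\eps^2}\,\tE\int\zeta\int_{O'}\Psi_\delta\big(\theta(t,u),\theta(t,u+\eps e_i)\big)\,du\,dt\lesssim\liminf_{N\to\infty}\int\zeta\,\cD(\nu^N_t;O_N)\,dt .
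\end{align}
The same argument applies with~$Y=1$, $O'=O=\T^d$ and~$\zeta=\one_{[0,T]}$. Then the right side is at most~$C$. Taking~$\delta=1$, we see that~$\nabla\theta$ is square integrable and that the difference quotients of~$\theta$ converge to it in~$L^2$. Now let~$\eps\to0$ and then~$\delta\to0$ in~\eqref{e_quotient}, using Fatou's lemma. We obtain the first claim, and
\begin{align}
\tE\int\zeta\int_{O'}\frac{|\nabla\theta|^2}\chi\lesssim\liminf_{N\to\infty}\int\zeta\,\cD(\nu^N_t;O_N)\,dt .
\end{align}
Suppose that~$\overline O\subset\{\varphi>v\}$. Given~$U=v$, we have~$\Lambda\supset O_N$ with probability tending to one, and on this event~$\cD(\nu;\Lambda)\ge\cD(\nu;O_N)$. Exhausting~$\{\varphi>v\}$ by sets~$O'$, we get
\begin{align}
\tE\int\zeta\int_{\{\varphi>v\}}\frac{|\nabla\theta|^2}\chi\lesssim\liminf_{N\to\infty}\int\zeta\;\bE\big[\cD(\nu^N_t;\Lambda)\,\big|\,U=v\big]\,dt .
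\end{align}
Integrating over~$v\in[0,1]$, again with Fatou's lemma, bounds the gradient term in~\eqref{e_lower}.

For the current, Lemma~\ref{l_compact} and the Markov property give
\begin{align}\label{e_mean_current}
\tE\iint\zeta\varphi\,G\cdot j=\lim_{N\to\infty}N^{1-d}\int\zeta\sum_{x,i}(\varphi G_i)(x/N)\,\E_{\nu^N_t}J_{x,i}\,dt .
\end{align}
This also holds if~$G$ is a continuous function of~$u$. By~\eqref{e_prob} and the second bound in~\eqref{e_current}, we may replace~$\varphi(x/N)$ by~$\bP(Q_b\subset\Lambda)$, where~$b=(x,i)$. On the event~$Q_b\subset\Lambda$, the first bound in~\eqref{e_current} gives for every~$C_2>0$
\begin{align}
2N\,|G_i\,\E_\nu J_b|\le C_2N^2D_b(\nu;\Lambda)+C_2^{-1}KG_i^2\,\E_\nu n_b^2 .
\end{align}
We sum over~$b$ and apply~\eqref{e_Q} to the field~$\sqrt{\zeta\varphi}\,G$, with~$C_2$ the constant in~\eqref{e_Q}. This bounds the current terms in~\eqref{e_lower}. \qed

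\medskip

The macroscopic entropy production is
\begin{align}
\Sigma=-\frac{j\cdot\nabla\theta}\chi .
\end{align}
By Lemmas~\ref{l_compact} and~\ref{l_lower} we have~$\E\iint|\Sigma|\le C$, and~$j=\nabla\theta=0$ almost everywhere on~$\{\chi=0\}$. Since~$\lambda^2\chi$ is bounded, $\lambda j$ is square integrable. We need a chain rule of the type used in~\cite{AL83}.

\begin{lemma}\label{l_chain}
Almost surely, the following holds. In the sense of distributions on~$(0,\infty)$,
\begin{align}\label{e_chain}
\frac d{dt}\int\varphi f(\rho_t)=\int\big(-\varphi\Sigma+\lambda\,j\cdot\nabla\varphi\big).
\end{align}
If~$\Phi:[0,1]\to\R$ is convex and~$\Phi'$ is a Lipschitz function of~$\theta$, then for all~$0\le s<t$
\begin{align}\label{e_chain2}
\int\Phi(\rho_t)-\int\Phi(\rho_s)\le\int_s^t\!\!\int j\cdot\nabla\Phi'(\rho).
\end{align}
\end{lemma}

\pf{Lemma~\ref{l_chain}} The function~$w=\Phi'(\rho)$ is bounded and has a square integrable gradient. By convexity,
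\begin{align}\label{e_convex}
w_t\,(\rho_{t+h}-\rho_t)\le\Phi(\rho_{t+h})-\Phi(\rho_t)\le w_{t+h}\,(\rho_{t+h}-\rho_t).
\end{align}
Multiply by~$\zeta(t)\varphi(u)/h$ with~$\zeta\ge0$ and integrate. By~\eqref{e_continuity}, both outer terms converge to~$\iint\zeta\,j\cdot\nabla(\varphi w)$ as~$h\to0$. So~$\frac d{dt}\int\varphi\,\Phi(\rho)=\int j\cdot\nabla(\varphi w)$. Choose~$\Phi'$ to be~$f'$ truncated at~$\pm M$, and~$\Phi(\frac12)=f(\frac12)$. Then~$\nabla w=\one_{|\lambda|<M}\nabla\theta/\chi$, and~$\Phi\to f$ uniformly as~$M\to\infty$. Dominated convergence gives~\eqref{e_chain}.

For~\eqref{e_chain2}, redefine~$\rho=\rho_s$ and~$j=0$ before time~$s$. The second inequality in~\eqref{e_convex} gives
\begin{align}
\frac1h\int_{t-h}^t\!\int\Phi(\rho)-\int\Phi(\rho_s)\le\int_s^t\!\!\int\nabla w_{t'}\cdot\Big(\frac1h\int_{t'-h}^{t'}j\Big)\,du\,dt'.
\end{align}
Let~$h\to0$, and use that~$\rho$ is weakly continuous and~$\int\Phi$ is weakly lower semicontinuous. \qed

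\medskip

We arrive at the central estimate. Let~$M\ge1$ and let~$\hat\lambda:\T^d\to[-M,M]$ be smooth. We compare a measure~$\nu$ with the local Gibbs measure~$\hat\mu$ through the relative entropies of the marginals:
\begin{align}
\hat\mu(\omega)=\frac1{\hat Z}\exp\Big(\sum_x\hat\lambda(x/N)\eta_x-H(\omega)\Big),\qquad k(\nu;\Lambda)=\Ent(\nu_\Lambda|\hat\mu_\Lambda).
\end{align}

\begin{proposition}[Local entropy inequality]\label{p_main}
Let~$(\nu_t)_{t\ge s}$ solve the forward equation, and let~$\Lambda$ be the random set~\eqref{e_random_set}. For all~$t>s$, $L\ge0$ and~$\eps>0$,
\begin{multline}\label{e_main}
\frac d{dt}\,\frac{\bE\,k(\nu_t;\Lambda)}{N^d}+\cD_\varphi(\nu_t)+N^{1-d}\sum_{x,i}(\varphi\,\partial_i\hat\lambda)(x/N)\,\E_{\nu_t}J_{x,i}\\
\le\eps\,\cD(\nu_t)+\frac{C(\varphi)M}\eps\Big(e^{2L}\,\frac{k(\nu_t;\T_N)}{N^d}+Me^{-L}\Big)+C(\varphi,\hat\lambda,M)\,\frac{1+\cD(\nu_t)}N .
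\end{multline}
\end{proposition}

The right side is the error caused by the boundary of~$\Lambda$. It can be made small as soon as~$\nu_t$ has small relative entropy per site with respect to~$\hat\mu$. This does not require the two measures to be in the same phase. The proof is given in Section~\ref{s_main}.

\subsection{Proof of Theorem~\ref{t_fick} and of its corollaries}

\pf{Theorem~\ref{t_fick}} In view of Lemmas~\ref{l_compact} and~\ref{l_lower}, only the second equation in~\eqref{e_fick} remains to be shown.

\smallskip
\textbf{Step 1: The limit of the entropies.} Fix an $s$-weight. Put
\begin{align}
f(m|\hat\lambda)=f(m)-\hat\lambda m+p(\hat\lambda)\ge0.
\end{align}
Up to a constant depending on~$\Lambda$, the function~$\ln\hat\mu_\Lambda$ equals~$\sum_{x\in\Lambda}\hat\lambda(x/N)\eta_x-H_\Lambda$, with an error of at most~$K$ for each ball of radius~$R$ that meets both~$\Lambda$ and~$\Lambda^c$. By~\eqref{e_prob}, the expected number of such balls and~$\bE|\partial_\ell\Lambda|$ are of order~$N^{d-1}$. Thus~\eqref{e_entropy} and Lemma~\ref{l_strong} show that, in~$L^1_{\mathrm{loc}}([s,\infty))$ and for suitable constants~$z_N$ that do not depend on~$t$,
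\begin{align}\label{e_limits}
\frac{\bE\,k(\nu^N_t;\Lambda)}{N^d}-z_N\to\tE\int\varphi\big(f(\rho_t)-\hat\lambda\rho_t\big),\qquad\cF(\nu^N_t)\to\tE\int f(\rho_t).
\end{align}
Cutting the torus along a grid of blocks and averaging over its translates, Lemma~\ref{l_cramer} gives~$N^{-d}\ln\hat Z\to\int p(\hat\lambda)$. Therefore, in the same sense,
\begin{align}\label{e_limit_k}
N^{-d}k(\nu^N_t;\T_N)\to\tE\int f(\rho_t|\hat\lambda).
\end{align}
Let~$0\le\zeta\in C_c^1((s,\infty))$. By~\eqref{e_production}, \eqref{e_limits}, and~\eqref{e_chain} with~$\varphi=1$,
\begin{align}\label{e_total}
\int\zeta\,\cD(\nu^N_t)\,dt\le\int\zeta'\,\cF(\nu^N_t)\,dt\to\tE\iint\zeta\,\Sigma .
\end{align}

\textbf{Step 2: The limit of the local entropy inequality.} By~\eqref{e_continuity} and~\eqref{e_chain},
\begin{align}
\frac d{dt}\int\varphi\big(f(\rho_t)-\hat\lambda\rho_t\big)+\int\varphi\,\nabla\hat\lambda\cdot j=\int\big(-\varphi\Sigma+(\lambda-\hat\lambda)\,j\cdot\nabla\varphi\big).
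\end{align}
We integrate~\eqref{e_main} against~$\zeta$, with~$L=M/3$. We pass to the limit using~\eqref{e_lower}, \eqref{e_mean_current} and~\eqref{e_limits}--\eqref{e_total}. The result is~$\tE\int\zeta X_t\,dt\le0$, where
\begin{multline}\label{e_X}
X_t=\int\varphi\Big[c\Big(\frac{|\nabla\theta|^2}\chi+2G\cdot j-\chi|G|^2\Big)-\Sigma\Big]+\int(\lambda-\hat\lambda)\,j\cdot\nabla\varphi-\eps\int\Sigma\\
-\frac{C(\varphi)M}\eps\Big(e^{2M/3}\int f(\rho_t|\hat\lambda)+Me^{-M/3}\Big).
\end{multline}

\textbf{Step 3: Removing the expectation.} Let~$\mathscr G_s$ be generated by~$\rho_0$ and the restriction of~$j$ to~$[0,s]$. The process~$\int_0^tX_{t'}\,dt'$ is adapted to this filtration, integrable and absolutely continuous. By Step~2, $\E[Y\int_s^tX_{t'}\,dt']\le0$ for every $s$-weight~$Y$. By approximation the same holds for every bounded $\mathscr G_s$-measurable~$Y\ge0$. So the process is a continuous supermartingale of finite variation, and hence it is nonincreasing. We conclude that almost surely~$X_t\le0$ for almost every~$t$.

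This holds simultaneously for countably many choices of the parameters. We take~$G$ and~$\eps$ rational and~$M\in\mathbb N$. We take~$\varphi$ in a countable set that is uniformly dense in~$C(\T^d;[0,1])$. For each~$M$ we take~$\hat\lambda$ in a countable set that is $L^1$-dense among the functions bounded by~$M$.

\smallskip
\textbf{Step 4: The choice of~$\hat\lambda$.} Fix a realization and a time at which all these inequalities hold and~$\int(|j|^2+|\nabla\theta|^2)/\chi$ is finite. Let~$\lambda_M$ be~$\lambda(t,\cdot)$ truncated at~$\pm M$. By dominated convergence we may put~$\hat\lambda=\lambda_M$ in~\eqref{e_X}. Where~$|\lambda|\le M$ we have~$f(\rho|\lambda_M)=0$. Where~$\lambda<-M$, the bound~\eqref{e_pB} gives
\begin{align}
f(\rho|\lambda_M)=\int_\lambda^{-M}\big(p'(v)-\rho\big)\,dv\le\int_{-\infty}^{-M}e^{v+C_1}dv\lesssim e^{-M}.
\end{align}
The case~$\lambda>M$ is symmetric. So the second line of~\eqref{e_X} is at most~$C(\varphi)\eps^{-1}M^2e^{-M/3}$ in absolute value. We let~$M\to\infty$ and then~$\eps\to0$. Only the first integral in~\eqref{e_X} remains. Since~$\varphi$ ranges over a dense set, the square bracket is nonpositive almost everywhere. Taking the supremum over~$G$ and multiplying by~$\chi$, we get
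\begin{align}\label{e_cone}
c\big(|\nabla\theta|^2+|j|^2\big)\le-j\cdot\nabla\theta\qquad\text{almost everywhere.}
\end{align}

\textbf{Step 5: The matrix.} Where~$\nabla\theta=0$ we have~$j=0$ by~\eqref{e_cone}, and we set~$A=\Id$. Elsewhere we set
\begin{align}
A=\Id-\frac{\nabla\theta\otimes\nabla\theta}{|\nabla\theta|^2}+\frac{j\otimes j}{-j\cdot\nabla\theta}.
\end{align}
This matrix is symmetric and nonnegative, and~$A\nabla\theta=-j$. By~\eqref{e_cone} we have~$A\le(1+1/c)\Id$ and~$\det A=-j\cdot\nabla\theta/|\nabla\theta|^2\ge c$. These two bounds imply~$A\ge C^{-1}\Id$. \qed

\pf{Corollary~\ref{c_max}} Apply~\eqref{e_chain2} to~$\Phi(m)=\int_0^m(\theta-\theta_+)_+$ and to~$\Phi(m)=\int_m^1(\theta_--\theta)_+$. In both cases the right side is nonpositive by~\eqref{e_cone}, and~$\int\Phi(\rho_0)=0$. This proves~(i). In the situation of~(ii), part~(i) shows that~$\theta(\rho)$ is constant, so~$j=0$.

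For~(iii) let~$\Phi(m)=\int_{\bar m}^m(\theta-\theta(\bar m))$ and~$E(t)=\int\Phi(\rho_t)$. As~$\theta$ is monotone and Lipschitz, $\Phi(m)\gtrsim|\theta(m)-\theta(\bar m)|^2$. Since~$\rho_t-\bar m$ is bounded and has mean zero, the Poincar\'e inequality gives
\begin{align}
E(t)\le\int\big(\theta(\rho_t)-\theta(\bar m)\big)(\rho_t-\bar m)\lesssim\|\nabla\theta(\rho_t)\|_{L^2}.
\end{align}
By~\eqref{e_chain2} and~\eqref{e_cone} we get~$E(t)-E(s)\le-c\int_s^tE^2$ for all~$s<t$. Hence~$E(t)\lesssim1/t$. \qed

\pf{Corollary~\ref{c_gauss}} Now~$\kappa\lesssim\theta'=\chi f''\le C$. So~$\nabla\rho\in L^2$, and the periodic extension of~$\rho$ is a bounded weak solution of~$\partial_t\rho=\nabla\cdot(\tilde A\nabla\rho)$, with~$\tilde A$ measurable, symmetric and uniformly elliptic. Such a solution is locally H\"older continuous~\cite{Na58}. It is the integral of~$\rho_0$ against a fundamental solution that has Gaussian upper and lower bounds, with constants depending only on~$d$ and the ellipticity~\cite{Ar68}. \qed

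\subsection{Proof of Theorem~\ref{t_example}}

Let~$d=2$, $I=\{-1,1\}$ and~$H=-\beta\sum_{x,i}\sigma_x\sigma_{x+e_i}$, with~$\beta$ large. The internal spins flip with the Metropolis rates. The exchange~$(x,i)$ has rate~$2$ if~$\sigma_x=\sigma_{x+e_i}=1$, and rate~$1$ otherwise. Then~\eqref{e_rates} holds. Since~$H$ does not involve~$\eta$, we have~$\theta(m)=m$, and~$\sigma(t)$ is an autonomous Glauber dynamics for the Ising measure~$\mu_\beta$.

\smallskip
\textbf{The internal spins keep their phase.} We use the Peierls argument. In the Edwards--Sokal coupling an edge with disagreeing spins is closed, and each edge is closed with conditional probability at most~$2e^{-2\beta}$ given the other edges~\cite{Gr06}. So the spins disagree on~$n$ given edges with probability at most~$(2e^{-2\beta})^n$. A contour is a connected component of the dual edges across which the spins disagree. Let~$\mathcal S$ be the event that all contours are shorter than~$N/10$. For large~$\beta$, the probability~$\mu_\beta(\mathcal S^c)$ is exponentially small in~$N$. On~$\mathcal S$, the sites enclosed by no contour carry a common sign~$\mathrm{sgn}(\sigma)$, and a flip that stays in~$\mathcal S$ does not change this sign. Summing over the contours around~$x$ gives
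\begin{align}
\mu_\beta\big(\mathcal S\cap\{\sigma_x\ne\mathrm{sgn}(\sigma)\}\big)\le\delta,
\end{align}
where~$\delta=\delta(\beta)\to0$ as~$\beta\to\infty$.

Start~$\sigma$ from~$\mu_\beta$ conditioned on~$\mathcal S\cap\{\mathrm{sgn}=\pm1\}$. These are our two sequences. For large~$N$, the law of the process is at most three times the stationary law. Hence the process leaves~$\mathcal S$ before time~$1$ with probability at most~$3N^4\mu_\beta(\mathcal S^c)\to0$. Put~$\bar c=2$ for the sign~$+$ and~$\bar c=1$ for the sign~$-$. Then for all exchanges~$b$ and all~$t\le1$,
\begin{align}\label{e_rate_typical}
\mathbb P\big(c_b(\omega(t))\ne\bar c\big)\le6\delta+o(1).
\end{align}

\textbf{The particles feel the phase.} Let~$g(u)=\cos(2\pi u_1)$. Start the~$\eta_x$ independently of each other and of~$\sigma$, with means~$\frac12(1+g(x/N))$. The conditional mean~$v_x(t)$ of~$\eta_x(t)$, given the trajectory of~$\sigma$, solves~$\partial_tv_x=N^2\sum_{y\sim x}c_{xy}(v_y-v_x)$. Testing this equation with~$v$ gives
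\begin{align}\label{e_energy}
\int_0^1\sum_{x,i}(v_{x+e_i}-v_x)^2\,dt\le1 .
\end{align}
Testing it with~$g$, we find for~$\alpha(t)=N^{-2}\sum_xv_xg(x/N)$ that~$\alpha(0)=\frac14$ and
\begin{align}
\big|\alpha'+\bar c\,(4\pi^2+o(1))\,\alpha\big|\le\frac{2\pi}N\sum_{x,i}|c_{x,i}-\bar c|\,|v_{x+e_i}-v_x| .
\end{align}
By~\eqref{e_rate_typical}, \eqref{e_energy} and the Cauchy--Schwarz inequality, the expected integral of the right side over~$[0,1]$ is at most~$2\pi\sqrt{12\delta}+o(1)$. So every limit point satisfies
\begin{align}
\Big|\E\int\rho_t\,g-\frac14e^{-4\pi^2\bar ct}\Big|\le2\pi\sqrt{12\delta},\qquad t\le1 .
\end{align}
For~$t=1/(4\pi^2)$ and large~$\beta$, the cases~$\bar c=1$ and~$\bar c=2$ exclude each other. \qed

\section{Proof of Proposition~\ref{p_main}}\label{s_main}

We first explain the strategy. Fix~$t>s$ and write~$\nu=\nu_t$, $k(\Lambda)=k(\nu;\Lambda)$ and~$g_\Lambda=\nu_\Lambda/\hat\mu_\Lambda$. The support of~$\nu_t$ is invariant under all moves and is the same for all~$t>s$. So all logarithms below are finite, and
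\begin{align}\label{e_derivative}
\frac d{dt}k(\nu_t;\Lambda)=N^2\sum_bT_b(\Lambda),\qquad T_b(\Lambda)=\E_\nu\big[c_b\nabla_b\ln g_\Lambda\big].
\end{align}
If~$Q_b\cap\Lambda=\emptyset$, then~$T_b=0$. The moves with~$Q_b\subset\Lambda$ produce the second and third term on the left side of~\eqref{e_main}. We say that the remaining moves are \emph{cut} by~$\Lambda$.

On average about~$N^{d-1}$ moves are cut, and the net flow of probability along a move is of order~$1/N$. With the factor~$N^2$ in~\eqref{e_derivative}, the cut moves contribute at the full order~$N^d$. We must therefore show that~$\nabla_b\ln g_\Lambda$ is small for a typical cut move. In Section~\ref{s_one} we bound this gradient by the entropy increment
\begin{align}
k_b(\Lambda)=k(\Lambda)-k(\Lambda\setminus V_b)\ge0 .
\end{align}
For a deterministic set, the sum of these increments along the boundary is not controlled by the total entropy. For instance, a single parity constraint costs entropy~$\ln2$ but contributes to every increment. In Section~\ref{s_sum} we show that the sum is controlled for the blurred set~\eqref{e_random_set}. Section~\ref{s_conclusion} combines the two estimates.

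\subsection{The contribution of a single move}\label{s_one}

\begin{lemma}\label{l_one}
For every set~$\Lambda$ and every move~$b$ we have~$k_b(\Lambda)\lesssim M$ and
\begin{align}
T_b(\Lambda)\lesssim MD_b(\nu)+\sqrt{MD_b(\nu)\,k_b(\Lambda)} .
\end{align}
\end{lemma}

\pf{Lemma~\ref{l_one}} Let~$q=g_\Lambda/g_{\Lambda\setminus V_b}$. The move does not change the denominator, so~$\nabla_b\ln g_\Lambda=\nabla_b\ln q$. Let~$\nu'$ be the measure that samples the spins in~$\Lambda\setminus V_b$ from~$\nu$, and then those in~$\Lambda\cap V_b$ from the conditional law under~$\hat\mu$. Then~$q$ is the density of~$\nu_\Lambda$ with respect to~$\nu'$. Under~$\hat\mu$, any value of at most two spins has conditional probability at least~$e^{-CM}$. Hence~$\ln q\le CM$, and
\begin{align}
k_b(\Lambda)=\E_\nu\ln q=\E_{\nu'}[q\ln q-q+1]\lesssim M.
\end{align}
For all~$q\ge0$ we have~$q\ln^2q\lesssim(1+\ln_+q)(q\ln q-q+1)$, as one sees by comparing the two sides near~$0$, $1$ and~$\infty$. Therefore
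\begin{align}\label{e_logsquare}
\E_\nu\ln^2q\lesssim Mk_b(\Lambda).
\end{align}

Put~$P=c_b\nu$, and let a tilde denote evaluation at~$\omega^b$. Pairing~$\omega$ with~$\omega^b$ gives
\begin{align}
T_b(\Lambda)=\sum_{\omega:\,P>\tilde P}(P-\tilde P)(\ln\tilde q-\ln q).
\end{align}
On this set~$\Delta=\sqrt P-\sqrt{\tilde P}$ is positive, and~$\sum\Delta^2\le D_b(\nu)$. For the term with~$\ln q$ we use~$P-\tilde P\le2\Delta\sqrt P$. For the term with~$\ln\tilde q$ we use~$P-\tilde P=\Delta^2+2\Delta\sqrt{\tilde P}$. We get
\begin{align}
T_b(\Lambda)&\le\sum_{\omega:\,P>\tilde P}\Big(CM\Delta^2+2\Delta\sqrt{\tilde P}\,|\ln\tilde q|+2\Delta\sqrt P\,|\ln q|\Big)\\
&\le CMD_b(\nu)+4\sqrt{KD_b(\nu)\,\E_\nu\ln^2q}.
\end{align}
Inserting~\eqref{e_logsquare} finishes the proof. \qed

\subsection{Summation over the blurred boundary}\label{s_sum}

\begin{lemma}\label{l_sum}
For the random set~\eqref{e_random_set} and every~$L\ge0$,
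\begin{align}
\sum_b\bE\big[\one_{\{b\text{ is cut}\}}\,k_b(\Lambda)\big]\le\frac{C(\varphi)}N\Big(e^{2L}k(\T_N)+Me^{-L}N^d\Big).
\end{align}
\end{lemma}

\pf{Lemma~\ref{l_sum}} Let~$\partial_xk(\Lambda)=k(\Lambda\cup\{x\})-k(\Lambda\setminus\{x\})$. This is nonnegative, because taking marginals decreases the relative entropy. Given~$U$, the sites belong to~$\Lambda$ independently. The probability that~$x\in\Lambda$ has derivative~$-\frac N2e^{-|\tau_x|}$ with respect to~$U$, and~$\bE[k(\Lambda)|U]$ is affine in each of these probabilities. Hence
\begin{align}
-\frac d{dU}\,\bE[k(\Lambda)\,|\,U]=\frac N2\sum_xe^{-|\tau_x|}\,\bE[\partial_xk(\Lambda)\,|\,U].
\end{align}
We integrate over~$U\in[0,1]$ and use~$0\le k(\Lambda)\le k(\T_N)$. This gives the key bound
\begin{align}\label{e_russo}
\sum_x\bE\big[e^{-|\tau_x|}\,\partial_xk(\Lambda)\big]\le\frac2N\,k(\T_N).
\end{align}

Consider a move~$b$ based at~$x$. For~$y\in Q_b$ we have~$|\tau_y-\tau_x|\le C(\varphi)$. If~$\tau_x\ge0$, then some site of~$Q_b$ lies in~$\Lambda$ with conditional probability at most~$C(\varphi)e^{-\tau_x}$. If~$\tau_x<0$, the corresponding bound holds for~$\Lambda^c$. Thus~$\bP(b\text{ is cut}\,|\,U)\le C(\varphi)e^{-|\tau_x|}$. The variable~$\tau_x$ has density at most~$1/N$, and~$k_b\lesssim M$. Therefore
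\begin{align}\label{e_far}
\bE\big[\one_{\{b\text{ is cut}\}}\one_{\{|\tau_x|>L\}}\,k_b(\Lambda)\big]\le\frac{C(\varphi)Me^{-L}}N .
\end{align}

Now let~$|\tau_x|\le L$. For an internal move, $k_b(\Lambda)\le\partial_xk(\Lambda)$. For an exchange with~$V_b=\{x,y\}$,
\begin{align}
k_b(\Lambda)\le\partial_xk(\Lambda)+\partial_yk(\Lambda\setminus\{x\}).
\end{align}
Given~$U$, the set~$\Lambda\setminus\{x\}$ has the law of~$\Lambda$ conditioned on the event~$x\notin\Lambda$. This event has probability at least~$\frac12e^{-L}$. So~$\bE[\partial_yk(\Lambda\setminus\{x\})|U]\le2e^L\,\bE[\partial_yk(\Lambda)|U]$. Moreover~$1\le C(\varphi)e^Le^{-|\tau_y|}$ for all~$y\in V_b$. In both cases we obtain
\begin{align}\label{e_near}
\bE\big[\one_{\{|\tau_x|\le L\}}\,k_b(\Lambda)\big]\le C(\varphi)e^{2L}\sum_{y\in V_b}\bE\big[e^{-|\tau_y|}\,\partial_yk(\Lambda)\big].
\end{align}
Each site is involved in a bounded number of moves. Summing~\eqref{e_far} and~\eqref{e_near} over~$b$ and applying~\eqref{e_russo} proves the lemma. \qed

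\subsection{Conclusion}\label{s_conclusion}

\textbf{The cut moves.} By~\eqref{e_prob}, a given move is cut with probability at most~$C(\varphi)/N$. We combine Lemma~\ref{l_one}, the Cauchy--Schwarz inequality and Lemma~\ref{l_sum}:
\begin{align}
&N^{2-d}\sum_b\bE\big[\one_{\{b\text{ is cut}\}}T_b(\Lambda)\big]\notag\\
&\qquad\le\frac{C(\varphi)M}N\,\cD(\nu)+C(\varphi)N^{2-d}\Big(\frac MN\sum_bD_b(\nu)\Big)^{\frac12}\Big(\frac{e^{2L}k(\T_N)+Me^{-L}N^d}N\Big)^{\frac12}\notag\\
&\qquad=\frac{C(\varphi)M}N\,\cD(\nu)+C(\varphi)\Big(M\,\cD(\nu)\Big(e^{2L}\,\frac{k(\T_N)}{N^d}+Me^{-L}\Big)\Big)^{\frac12}.\label{e_cut}
\end{align}
By Young's inequality, this is bounded by the right side of~\eqref{e_main}.

\smallskip
\textbf{The interior moves.} Let~$Q_b\subset\Lambda$. The ratio~$\hat\mu(\omega^b)/\hat\mu(\omega)$ depends only on the spins in~$Q_b$, so it equals the same ratio for~$\hat\mu_\Lambda$. By~\eqref{e_rates} we have~$\nabla_bH=\nabla_b\ln c_b$. For~$b=(x,i)$ it follows that
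\begin{align}
\nabla_b\ln g_\Lambda=\nabla_b\ln(c_b\nu_\Lambda)-\hat\lambda_b\,n_b,\qquad\hat\lambda_b=\hat\lambda\Big(\frac{x+e_i}N\Big)-\hat\lambda\Big(\frac xN\Big).
\end{align}
For an internal move the last term is absent. By~\eqref{e_hellinger},
\begin{align}\label{e_interior}
N^{2-d}\sum_b\bE\big[\one_{\{Q_b\subset\Lambda\}}T_b(\Lambda)\big]\le-\cD_\varphi(\nu)-N^{2-d}\sum_{b=(x,i)}\bP(Q_b\subset\Lambda)\,\hat\lambda_b\,\E_\nu J_b .
\end{align}
By~\eqref{e_prob}, the coefficient~$\bP(Q_b\subset\Lambda)\hat\lambda_b$ differs from~$N^{-1}(\varphi\,\partial_i\hat\lambda)(x/N)$ by at most~$C(\varphi,\hat\lambda)N^{-2}$. By~\eqref{e_current}, replacing it costs at most~$C(\varphi,\hat\lambda)(1+\cD(\nu))/N$. Adding~\eqref{e_cut} and~\eqref{e_interior} and recalling~\eqref{e_derivative}, we obtain~\eqref{e_main}. \qed

\end{document}
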